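\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{addenda*}{Addenda}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Wh}{\operatorname{Wh}}

\title{Splices that bound homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the splice of two figure-eight knots bounds a smooth integral homology $4$-ball, as does the splice of any two knots in an infinite family of genus one knots. In particular, infinitely many of the splices that have been proposed as $2$-torsion in the homology cobordism group are trivial there, although the knots involved are not slice.
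\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The \emph{splice} $S(K,K')$ of two oriented knots in $S^3$ is the homology sphere obtained by gluing their exteriors together, matching the meridian of each with the longitude of the other. If one of the knots is slice, then the splice bounds a homology ball, since a concordance to the unknot gives a homology cobordism to $S^3$. Constructions of this kind go back to Gordon \cite{Gordon}.

Splices of non-slice knots are much less well understood, and they bear on the question of whether the homology cobordism group $\Theta^3$ has torsion. The splice of a reversible knot with its mirror image admits an orientation reversing diffeomorphism, so it has order one or two in $\Theta^3$. Its Rokhlin invariant vanishes, so Manolescu's theorem \cite{Manolescu} does not exclude order two. Hendricks, Stoffregen and Zemke \cite{HSZ} singled out these manifolds as natural candidates for $2$-torsion. They proved that their involutive Floer homology is locally trivial, and that many gauge theoretic invariants vanish on them as well. This leaves open whether a subtler invariant might detect them, or whether they actually bound homology balls. The two simplest cases come from the trefoil and the figure-eight knot.

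In this note we settle the figure-eight case, along with infinitely many others. Call a knot a \emph{mirror double} if it is the boundary of a disk with two interleaved bands, the first tied in a knot $J$ with $m$ full twists, and the second tied in the mirror image of $J$ with $-m$ full twists. A precise definition is given in Section~\ref{S:prelim}. Taking $J$ to be the unknot and $m=1,2,\dots$ gives the amphichiral two-bridge knots $4_1, 8_3,\dots$ of genus one.

\begin{thm}\label{T:splice}
The splice of any two mirror doubles bounds a smooth integral homology $4$-ball. In particular, this holds for the splice of two figure-eight knots, and for the splice of any mirror double with its mirror image.
\end{thm}

No mirror double with $m\neq0$ is slice, even in a homology ball, so the concordance argument above does not apply to these knots. The theorem does not decide whether $\Theta^3$ has torsion, and our method does not reach the splice of the two trefoils.

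The homology balls are built from the product of two punctured tori by surgery along four disjoint annuli. Killing the first homology of a product of surfaces by surgery on product tori is a technique of Fintushel, Park and Stern \cite{FPS} and of Baldridge and Kirk \cite{BK}, and inserting knot exteriors comes from the knot surgery of Fintushel and Stern \cite{FS}. The closest precedent is the work of Lidman and Piccirillo \cite{LP}. They write the monodromy of the square knot as a commutator, and surger two tori in the resulting bundle over a punctured torus to obtain a homology $S^2\times D^2$. Our annuli play both roles at once: they create a commutator in each of the two halves of the boundary, and they kill the homology of both factors.

The same construction gives information about Bing doubles. Cha \cite{Cha} proved that the Bing double of the figure-eight knot is not slice. Its two components can nevertheless be joined by a surface of genus zero, at least in a homotopy ball.

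\begin{thm}\label{T:bing}
The untwisted Bing double of any mirror double bounds a smoothly embedded annulus in a compact contractible $4$-manifold with boundary $S^3$.
\end{thm}

Finally, write $\Wh^+(K)$ and $\Wh^-(K)$ for the untwisted Whitehead doubles of $K$ with positive and negative clasp. The figure-eight knot is the standard test case for the conjecture that these are slice only when $K$ is \cite[Problem 1.38]{Kirby}. One way to show that a knot is not slice is to show that some unit surgery on it is nontrivial in $\Theta^3$. For one of the two signs, this approach cannot succeed.

\begin{cor}\label{C:wh}
If $K$ is the figure-eight knot, or any other mirror double, then $-1$ surgery on $\Wh^+(K)$ and $+1$ surgery on $\Wh^-(K)$ bound smooth integral homology balls.
\end{cor}

\section{Preliminaries and Statement of Results}\label{S:prelim}

Here we fix conventions, and describe the exterior of a mirror double in the form in which it will arise later. Manifolds are smooth and oriented, with corners rounded as needed, and homology has integer coefficients.

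\subsection*{Knots and Splices}
An oriented knot $K\subset S^3$ has exterior $E(K)$, preferred longitude $\lambda_K$, and meridian $\mu_K$ linking $K$ positively. The splice is
\[
S(K,K')=E(K)\cup E(K'),\qquad \mu_K\leftrightarrow\lambda_{K'},\quad \lambda_K\leftrightarrow\mu_{K'}.
\]
We write $U$ for the unknot, and $\bar K$ for the mirror image of $K$ with the induced orientation. Thus $E(\bar K)=-E(K)$, with $\mu_{\bar K}=-\mu_K$ and $\lambda_{\bar K}=\lambda_K$.

\subsection*{Knotted Surgery}
Let $\gamma$ be an oriented framed knot in a $3$-manifold, with meridian $\mu$ and framing curve $\ell$. Given an oriented knot $J$ and an integer $m$, the \emph{$(J,m)$-surgery} along $\gamma$ replaces a tubular neighborhood of $\gamma$ by $E(J)$, glued so that
\begin{equation}\label{E:glue}
\mu_J\mapsto-\mu,\qquad \lambda_J+m\mu_J\mapsto\ell .
\end{equation}
The sign makes the orientations agree. Three properties follow directly from \eqref{E:glue}.
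\begin{enumerate}
\item[(a)] The curve $\ell+m\mu$ is null-homologous in $E(J)$, and $\mu$ normally generates $\pi_1(E(J))$.
\item[(b)] The $(U,m)$-surgery is ordinary Dehn surgery with coefficient $m$ relative to the framing.
\item[(c)] An orientation reversing diffeomorphism that preserves $\gamma$ as an oriented framed knot converts $(J,m)$-surgery into $(\bar J,-m)$-surgery.
\end{enumerate}
A curve lying in a level $F\times\{\theta\}$ of a product $F\times S^1$ will always carry the framing induced by that level.

\subsection*{Mirror Doubles}
Let $B\cup B_1\cup B_2$ be the Borromean rings, oriented in any way. The component $B$ bounds a disk with two untwisted bands, which are encircled by $B_1$ and $B_2$ respectively.

\begin{definition}\label{D:md}
Fix an oriented knot $J$ and an integer $m$. Replace tubular neighborhoods of $B_1$ and $B_2$ by $E(J)$ and $E(\bar J)$, glued so that
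\[
\mu_J\mapsto\lambda_{B_1},\quad \lambda_J+m\mu_J\mapsto\mu_{B_1},
\qquad\quad
\mu_{\bar J}\mapsto\lambda_{B_2},\quad \lambda_{\bar J}-m\mu_{\bar J}\mapsto\mu_{B_2}.
\]
Since $B_1\cup B_2$ is an unlink, the result is again $S^3$. The oriented knot that $B$ becomes is a \emph{mirror double of type $(J,m)$}.
\end{definition}

This is the usual satellite operation that ties and twists the two bands. The class of mirror doubles is closed under reversal, since the orientation of $B$ is arbitrary. It is also closed under taking mirror images, since the Borromean rings are amphichiral.

A mirror double of type $(J,m)$ has Seifert matrix $\left(\begin{smallmatrix}m&1\\0&-m\end{smallmatrix}\right)$ in a suitable basis, and hence determinant $4m^2+1$. For $m\ne0$ this is not a square, so the knot is not slice in any homology ball. Type $(U,0)$ is the unknot, and type $(U,\pm1)$ is the figure-eight knot.

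\begin{lemma}\label{L:product}
Let $K$ be a mirror double of type $(J,m)$. There is a sign $\epsilon$ with the following property. Let $F$ be a once-punctured torus, let $u,v\subset F$ be oriented simple closed curves meeting transversely in one point with $u\cdot v=\epsilon$, and let $\theta\ne\theta'$ be points of $S^1$. Then $E(K)$ is obtained from $F\times S^1$ by $(J,m)$-surgery along $u\times\{\theta\}$ and $(\bar J,-m)$-surgery along $v\times\{\theta'\}$. Under this identification, $\lambda_K=\partial F\times\{pt\}$ and $\mu_K=\{pt\}\times S^1$.
\end{lemma}

\begin{proof}
Zero surgery on the Borromean rings gives the $3$-torus. The cores of the three surgeries are disjoint circles in the three coordinate directions, and the meridians of the Borromean rings become straight parallel copies of these circles; see for example \cite{GS}.

Removing the core dual to $B$ leaves $F\times S^1$, where the factors can be oriented so that $\{pt\}\times S^1=\mu_B$ and $\partial F\times\{pt\}=\lambda_B$. The other two cores are curves $u\times\{\theta\}$ and $v\times\{\theta'\}$ in distinct levels, with $u$ and $v$ meeting once. The core dual to $B_i$ has framing curve $\ell=\mu_{B_i}$, and therefore meridian $\mu=-\lambda_{B_i}$. Hence the gluings in Definition~\ref{D:md} are exactly those in \eqref{E:glue}. As $B$ has zero linking number with each $B_i$, its preferred longitude is unchanged by them.

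Set $\epsilon=u\cdot v$. Any two pairs of curves that meet once with this sign are related by a diffeomorphism of $F$ fixing $\partial F$, so the choice of pair does not matter.
\end{proof}

With this terminology in place, here is the main result again, together with some further properties of the examples.

\smallskip
\noindent{\bf Theorem \ref{T:splice}.} {\it If $K$ and $K'$ are mirror doubles, then $S(K,K')$ bounds a smooth integral homology ball $V$.}

\begin{addenda*}
{\bf 1)} The group $\pi_1(V)$ is normally generated by a single curve in $\partial V$.

{\bf 2)} The splices of a mirror double of type $(U,m)$ with its mirror image, for $m=1,2,\dots$, are pairwise distinct irreducible homology spheres. Thus the theorem disposes of infinitely many of the candidates for $2$-torsion.
\end{addenda*}

\section{Construction of the Homology Balls: the proof of Theorem \ref{T:splice}}\label{S:construction}

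Let $F_0$ and $F_1$ be once-punctured tori, each drawn as a disk with two interleaved bands. Label the bands by elements of $\Z/4$, using $0$ and $2$ for those of $F_0$, and $1$ and $3$ for those of $F_1$. Let $d_i$ be the cocore arc of the $i$th band, and let $x_i$ be its core, closed up through the disk to an oriented simple closed curve. These are arranged so that
\begin{itemize}
\item $x_i$ meets each of $d_i$ and $x_{i+2}$ transversely in one point;
\item $d_i$ is disjoint from $x_{i+2}$ and from $d_{i+2}$;
\item the endpoints of $d_i$ and $d_{i+2}$ alternate around the boundary.
\end{itemize}
If $\alpha$ and $\beta$ are subsets of different factors, we write $\alpha\times\beta$ for their product in $F_0\times F_1$, regardless of the order.

Consider the four properly embedded annuli
\[
A_i=x_i\times d_{i-1}\ \subset\ F_0\times F_1 ,\qquad i\in\Z/4 .
\]
They are pairwise disjoint. Indeed $A_i$ misses $A_{i+2}$ because $d_{i-1}\cap d_{i+1}=\emptyset$, and $A_i$ misses $A_{i+1}$ because $d_{i-1}\cap x_{i+1}=\emptyset$. Using thin regular neighborhoods $\nu(\,\cdot\,)$ in the factors, thicken the annuli to disjoint submanifolds
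\[
N_i=\nu(x_i)\times\nu(d_{i-1})=S_i\times d_{i-1},\qquad S_i=\nu(x_i)\times[-1,1].
\]
Let $X$ be the closure of the complement of $\bigcup N_i$. On the boundary of the solid torus $S_i$ we have a meridian $\mu_i$ and a framing curve $\ell_i=x_i^+\times\{0\}$, where $x_i^+$ is a boundary component of $\nu(x_i)$. We regard these as curves in $X$ by placing them over the point $q_i=x_{i-1}\cap d_{i-1}$ of $d_{i-1}$.

The homology and the fundamental group of our manifolds are both controlled by the following cyclic pattern.

\begin{lemma}\label{L:dual}
For each $i$, the meridian $\mu_{i+1}$ is freely homotopic in $X$ to the boundary of a punctured torus in $X$ that contains $\ell_i$ as a nonseparating curve.
\end{lemma}

\begin{proof}
Consider the torus $T=x_i^+\times x_{i-1}$. It misses the interior of $N_i$ by the choice of $x_i^+$. It misses $N_{i+2}$ because $x_{i-1}\cap d_{i+1}=\emptyset$, and it misses $N_{i-1}$ because $x_i^+\cap d_{i-2}=\emptyset$. Its intersection with $N_{i+1}$ is the product of the two arcs $x_i^+\cap\nu(d_i)$ and $x_{i-1}\cap\nu(x_{i+1})$, which is a normal disk to $A_{i+1}$. Deleting this disk from $T$ gives the required punctured torus. It contains $\ell_i=x_i^+\times\{q_i\}$, since $q_i\notin\nu(x_{i+1})$.
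\end{proof}

Now choose knots $J_i$ and integers $m_i$ for $i\in\Z/4$. The two ends of $N_i$ are copies of $S_i$ in $\partial(F_0\times F_1)$, and they induce opposite orientations on $S_i$. Select one end, and use it to orient $S_i$. Define $V$ by replacing each $N_i=S_i\times d_{i-1}$ with $E(J_i)\times d_{i-1}$, using the gluing \eqref{E:glue} for $(J_i,m_i)$ over every point of the arc:
\[
V=X\ \cup\ \bigcup_{i\in\Z/4}\bigl(E(J_i)\times d_{i-1}\bigr).
\]
By property (c), the effect on the boundary is a $(J_i,m_i)$-surgery at the selected end of $A_i$, and a $(\bar J_i,-m_i)$-surgery at the other end.

\begin{lemma}\label{L:ball}
For any choice of the $(J_i,m_i)$, the manifold $V$ is an integral homology ball, and $\pi_1(V)$ is normally generated by any one of the curves $\ell_i$.
\end{lemma}

\begin{proof}
By general position, $H_1(X)$ is generated by the $\ell_i$ and the $\mu_i$. The $\mu_i$ vanish in $H_1(X)$ by Lemma~\ref{L:dual}. By property (a), the $i$th inserted piece kills $\ell_i+m_i\mu_i$, and its own first homology is generated by $\mu_i$. Hence $H_1(V)=0$.

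The pieces removed, the pieces inserted, and their frontiers all have Euler characteristic zero. Therefore $\chi(V)=\chi(F_0)\chi(F_1)=1$. Since $\partial V$ is connected and $H_1(V)=0$, we have $H_1(V,\partial V)=0$. By duality and universal coefficients, $H_3(V)=0$ and $H_2(V)$ is free. The Euler characteristic then forces $H_2(V)=0$.

For the last assertion, let $G$ be the quotient of $\pi_1(V)$ by the normal closure of $\ell_i$. By Lemma~\ref{L:dual}, $\mu_{i+1}$ is conjugate to the commutator of a conjugate of $\ell_i$ with another element, so it is trivial in $G$. By property (a), the whole of $\pi_1(E(J_{i+1}))$ then has trivial image in $G$, and in particular so does $\ell_{i+1}$. Going once around $\Z/4$, we find that all four groups $\pi_1(E(J_j))$ have trivial image. Van Kampen's theorem now shows that $G$ is the quotient of $\pi_1(X)$ by the normal closure of all the $\mu_j$ and $\ell_j$. This is the quotient of $\pi_1(F_0\times F_1)$ by the normal closure of the four curves $x_j$, which is trivial.
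\end{proof}

\subsection*{Proof of Theorem \ref{T:splice}}
Let $K$ and $K'$ have types $(J,m)$ and $(J',m')$. Form $V$ using
\[
(J_1,m_1)=(J,m),\qquad (J_2,m_2)=(J',m'),\qquad (J_3,m_3)=(U,\eta),\qquad (J_0,m_0)=(U,\eta'),
\]
where the signs $\eta,\eta'\in\{\pm1\}$ will be chosen below. By Lemma~\ref{L:ball}, it remains only to identify $\partial V$.

The boundary of $F_0\times F_1$ is the union of $F_1\times\partial F_0$ and $F_0\times\partial F_1$, each with its product orientation. The first of these contains the ends of $A_1$ and $A_3$, and the second contains the ends of $A_0$ and $A_2$. Let $M$ and $M'$ be the corresponding parts of $\partial V$.

The endpoints of $d_0$ and $d_2$ alternate around $\partial F_0$. List them in cyclic order as $\theta_0,\theta_1,\theta_2,\theta_3$, starting with the endpoint of $d_0$ at the selected end of $A_1$. Then $M$ is obtained from $F_1\times\partial F_0$ by the following four surgeries, where $\delta=\pm\eta$ according to which end of $A_3$ was selected.
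\[
\begin{array}{c|cccc}
\text{curve}& x_1\times\{\theta_0\}& x_3\times\{\theta_1\}& x_1\times\{\theta_2\}& x_3\times\{\theta_3\}\\ \hline
\text{surgery}& (J,m)&(U,\delta)&(\bar J,-m)&(U,-\delta)
\end{array}
\]

Let $t$ be the Dehn twist of $F_1$ along $x_3$. By property (b), the second and fourth surgeries are Dehn surgeries with coefficients $\delta$ and $-\delta$. A unit surgery along a curve in a level surface amounts to cutting along that level and regluing by a Dehn twist about the curve, whose handedness is determined by the sign of the surgery. The two twists here are inverse to each other, so these two surgeries together give back $F_1\times\partial F_0$.

Explicitly, the identification is the identity on the portion of the cut manifold that contains the level $\theta_0$. On the portion that contains the level $\theta_2$ it is $t^{\pm1}\times\mathrm{id}$, with an exponent that changes sign when $\eta$ does. It is the identity on the boundary torus, and it preserves the framings of curves in level surfaces. Consequently $M$ is obtained from $F_1\times\partial F_0$ by just two surgeries:
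\[
(J,m)\ \text{ along }\ x_1\times\{\theta_0\},\qquad\qquad (\bar J,-m)\ \text{ along }\ t^{\pm1}(x_1)\times\{\theta_2\}.
\]

Since $x_3$ meets $x_1$ once, each of the curves $t(x_1)$ and $t^{-1}(x_1)$ can be isotoped to meet $x_1$ once, and the two intersection numbers have opposite signs. Choose $\eta$ so that the sign is the one required by Lemma~\ref{L:product} for $K$. That lemma identifies $M$ with $E(K)$, in such a way that on the torus $\partial F_0\times\partial F_1$ we have
\[
\lambda_K=\partial F_1,\qquad \mu_K=\partial F_0 .
\]
The same argument applies with the factors interchanged, and with $A_2,A_0$ in place of $A_1,A_3$. For a suitable choice of $\eta'$, it identifies $M'$ with $E(K')$, with
\[
\lambda_{K'}=\partial F_0,\qquad \mu_{K'}=\partial F_1 .
\]
Hence $\partial V=M\cup M'=S(K,K')$. \qed

\subsection*{Proof of the Addenda}
Each $\ell_i$ slides along $\partial S_i\times d_{i-1}$ into $\partial V$, so the first addendum follows from Lemma~\ref{L:ball}.

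For the second, a mirror double of type $(U,m)$ with $m\geq1$ is a two-bridge knot of genus one and determinant $4m^2+1$. It is not a torus knot, since the only torus knots of genus one are the trefoils, and so it is hyperbolic. Its splice with its mirror image is therefore irreducible, and has the two knot exteriors as its JSJ pieces. The Alexander polynomial of either piece determines $m$. \qed

\subsection*{Proof of Corollary \ref{C:wh}}
The untwisted Bing double of $K$ is the image of $B_1\cup B_2\subset E(B)$ in $S(K,B)=S^3$. Surgery on $B_1$ and $B_2$ with coefficients $+1$ and $-1$ turns $B$ into the figure-eight knot. Hence the same surgery on the Bing double of $K$ produces $S(K,4_1)$, which bounds a homology ball by Theorem~\ref{T:splice}.

The two components of the Bing double are unknotted and have linking number zero. Blowing down the $+1$-framed component turns the other into $\Wh^+(K)$, with framing $-1$. Blowing down the $-1$-framed component instead turns the other into $\Wh^-(K)$, with framing $+1$. So both surgeries in the statement are diffeomorphic to $S(K,4_1)$. \qed

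\begin{remark*}
The two ends of an annulus always contribute surgeries that are mirror images of one another. This explains the symmetry required in Definition~\ref{D:md}. It also explains why the trefoil is not covered: the two bands of its Seifert surface are twisted in the same direction.
\end{remark*}

\section{Annuli Bounded by Bing Doubles}\label{S:bing}

We now prove Theorem~\ref{T:bing}, by specializing the construction so that the second knot is trivial.

Let $K$ be a mirror double, and form $V$ as in the proof of Theorem~\ref{T:splice}, with $K'$ of type $(U,0)$. In this case the replacements in Definition~\ref{D:md} simply restore the tubular neighborhoods of $B_1$ and $B_2$. Thus $K'=B$, and
\[
\partial V=S(K,B)=S^3 .
\]

The piece inserted in place of $N_2$ is $E(U)\times d_1$, where $E(U)$ is a solid torus. Let $c$ be the core of this solid torus. Then $c\times d_1$ is a smooth, properly embedded annulus in $V$. Its boundary consists of the cores of the two $(U,0)$-surgeries in $M'$. Under the identification of $M'$ with $E(B)$ given by Lemma~\ref{L:product}, these cores are $B_1$ and $B_2$. So the boundary of the annulus is the untwisted Bing double of $K$.

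Finally, since $m_2=0$, the gluing \eqref{E:glue} identifies $\ell_2$ with $\lambda_U$, which bounds a disk in $E(U)$. By Lemma~\ref{L:ball}, $V$ is a simply connected homology ball, and hence is contractible. This proves Theorem~\ref{T:bing}. \qed

\begin{remark*}
If $K$ is also of type $(U,0)$, then the piece inserted in place of $N_1$ contains a second annulus, disjoint from the first. Thus the four-component link obtained by Bing doubling both components of the Hopf link bounds two disjoint annuli in a homotopy $4$-ball, each annulus joining the two components of one Bing double.
\end{remark*}

\end{document}
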